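\documentclass[letterpaper,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Fun}{\mathcal F}
\newcommand{\cX}{\mathsf X}
\newcommand{\E}{\mathbb E}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Normal}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\SC}{{\rm SC}}
\newcommand{\tr}{{\scriptscriptstyle\mathsf T}}

\begin{document}

\title{Oracle Complexity of Convex Programming\\ from the Parallelogram Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the lower bounds of Raginsky and Rakhlin on the number of noisy first-order queries needed to minimize a Lipschitz or a strongly convex function. The algorithm is run against a decoy oracle, and the hard objective is centered at a vertex of a cube that the algorithm is unlikely to approach in that run. The parallelogram law and the Cauchy--Schwarz inequality then show that it is also unlikely to approach this vertex when the oracle is genuine. The proof needs no packing, no Fano or Assouad lemma, no divergence and no chain rule. It covers the whole original range of parameters and improves the constants by a factor of at least four. The same inequality yields the bounds for anytime algorithms and for active learning. We also include a direct proof of the general bound in terms of the capacity of the oracle.
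\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{ptimization} from noisy data, as it occurs in statistics, signal processing and learning, often amounts to solving
\begin{align*}
\min\{f(x): x\in\cX\}
\end{align*}
for a convex function $f$ on a compact convex set $\cX\subset\Reals^n$, when the values and subgradients of $f$ can only be measured with error. The basic question is how many measurements any method must take.

Nemirovski and Yudin \cite{NY} made this question precise with their oracle model. Raginsky and Rakhlin \cite{RR} answered it for Gaussian oracles by means of information theory. Their central results, Theorems~2 and~3 of \cite{RR}, are explicit lower bounds for Lipschitz and for strongly convex objectives, with the dependence on the dimension, at every failure probability below $1/2$. The proof selects a Varshamov--Gilbert packing of the cube, turns the algorithm into a decoder, and applies Fano's inequality. It then bounds the mutual information by data processing, the chain rule and the convexity of divergence. Agarwal \emph{et al.}~\cite{ABRW} independently used packings and Fano's inequality for coin-tossing oracles.

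Parts of this argument have since been streamlined. Assouad's method avoids the packing (see \cite[Sec.~5.3]{Duchi}, and \cite{Kim} for a recent treatment of quadratics), but it still relies on comparing and tensorizing divergences, and it controls the mean error rather than the failure probability. Duchi and Wainwright \cite{DW} replace the packing by a count of the points in a ball. The interactive Fano method of Chen \emph{et al.}~\cite{Chen} (see also \cite{Bongole}) replaces the decoder by a comparison with data from a reference distribution. Combining these last two ideas gives the shortest route to the bounds of \cite{RR} that we could find among existing tools. That route still needs the data processing inequality, an estimate for the binary divergence, and the chain rule along the adaptive sequence of queries.

In this paper, all three of those steps are replaced by one pointwise identity and one use of Cauchy--Schwarz. If $\varphi$ is the density of $\Normal(0,\sigma^2I)$, the parallelogram law gives
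\begin{align*}
\varphi(y-u)^2=e^{\|u\|^2/\sigma^2}\varphi(y)\,\varphi(y-2u).
\end{align*}
Since this holds for all $y$ and $u$, it can be multiplied over the rounds however the queries are chosen, and feedback requires no separate analysis. What remains is to count vertices of a cube, which takes three lines.

The individual ingredients have precedents. We take the idea of a reference run from \cite{Chen} and from the auxiliary measures of \cite{RR}, and the idea of counting instead of packing from \cite{DW}. The cube-indexed objectives are those of \cite{RR}. The identity above is the usual formula for the square of a Gaussian likelihood ratio. Our Lemma~\ref{lm:decoy} is a form of the classical second-moment change of measure. For its use in lower bounds see \cite{CGZ,Esposito} and, closest to our setting, Venkataramanan and Johnson \cite{VJ} and Simchowitz \emph{et al.}~\cite{SER}, who apply it to adaptive procedures in classification and in eigenvector approximation. Our contribution is the resulting short proof of the theorems of \cite{RR}, which we have not found in the literature.

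\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $B^n_\infty=[-1,1]^n$, and $y^t=(y_1,\ldots,y_t)$. Logarithms are natural and all maps are measurable. As in \cite{RR}, subgradients are those of $f$ as a convex function on $\Reals^n$, and $f^*=\min_\cX f$. We denote the Euclidean diameter of $\cX$ by $D_\cX$, and put
\begin{align*}
s_\cX=\max\{s\ge0: sB^n_\infty\subseteq\cX\}.
\end{align*}

\section{Sequential algorithms and their complexity}

We use the model of \cite{RR}. A \emph{problem class} consists of a domain $\cX$, a family $\Fun$ of convex functions, and an \emph{oracle}. The oracle answers a query $x\in\cX$ with a fresh random element $Y$, whose law depends only on $x$ and on the unknown $f\in\Fun$.

A \emph{$T$-step algorithm} is a sequence of maps $x_t(y^{t-1})$, $1\le t\le T+1$, with values in $\cX$. It queries $X_t=x_t(Y^{t-1})$ and receives $Y_t$ for $t\le T$, and then outputs $X_{T+1}$. Its error is $\err(T,f)=f(X_{T+1})-f^*$.

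\begin{definition}
For $r\ge1$, $\eps>0$ and $\delta\in(0,1)$, the complexity $K^{(r)}(\eps,\delta)$ is the least $T\ge1$ for which some $T$-step algorithm satisfies
\begin{align}\label{eq:good}
\Pr\big(\err^r(T,f)\ge\eps\big)\le\delta\qquad\text{for all }f\in\Fun.
\end{align}
The complexity $K^{(r)}(\eps)$ is defined in the same way, with the requirement $\sup_f\E\err^r(T,f)<\eps$.
\end{definition}

By Markov's inequality,
\begin{align}\label{eq:markov}
K^{(r)}(\eps)\ge K^{(r)}(\eps/\delta,\delta).
\end{align}

\begin{definition}
An \emph{infinite-step algorithm} is an infinite sequence of maps $x_t(y^{t-1})$, in which $X_{t+1}$ is both the output after $t$ steps and the next query. Write
\begin{align*}
\eps^{(r)}_t=\sup_{f\in\Fun}\E\err^r(t,f).
\end{align*}
The \emph{anytime exponent} $\gamma^{(r)}$ is the supremum of those $\gamma$ for which some such algorithm has $\eps^{(r)}_t=O(t^{-\gamma})$.
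\end{definition}

\section{Problem classes and preview of the results}

\begin{example}
$\Fun_\Lip$ is the class of convex $1$-Lipschitz functions, and $\Fun_\SC$ is the class of differentiable $1$-strongly convex functions.
\end{example}

\begin{example}
Fix any rule that selects a subgradient $g(x)\in\partial f(x)$. The \emph{first-order Gaussian} (FOG) oracle returns $(f(x),g(x))$, and the \emph{subgradient-only Gaussian} (SOG) oracle returns $g(x)$. In both cases, independent $\Normal(0,\sigma^2)$ noise is added to each coordinate.
\end{example}

Our main results are Theorems~\ref{thm:lip} and~\ref{thm:sc}, which treat these classes and oracles. The theorems with the same numbers in \cite{RR} assume $n\ge16$ and $\delta<1/2$, and have the same range of $\eps$. Their bounds are ours with the factor $n-5$ replaced by the smaller factor
\begin{align*}
\tfrac14\big((1-\delta)n-8\big)\log2.
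\end{align*}
The complete proof consists of Section~\ref{sec:decoy} and the two substitutions in Section~\ref{ssec:gauss}.

The rest of the paper recovers the other results for which \cite{RR} uses many hypotheses. Theorem~\ref{thm:cap} is the capacity bound \cite[Thm.~1]{RR}, and Corollaries~\ref{cor:sc}--\ref{cor:active} give the anytime bounds \cite[Thms.~5, 7, 8]{RR}. We do not revisit the two-point examples \cite[Thms.~4, 6]{RR}, or the matching upper bounds that \cite{RR} quotes from other sources.

\section{Setting the stage: the oracle vs.\ a decoy}
\label{sec:decoy}

Once the objective is fixed, each oracle in this section is a family of probability densities $p(y|x)$, indexed by the query $x$, with respect to Lebesgue or counting measure. Any such family can be used to answer the algorithm, whether or not it comes from a function in $\Fun$. The answers $Y^T$ then have the probability density
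\begin{align*}
p(y^T)=\prod_{t=1}^Tp\big(y_t\,\big|\,x_t(y^{t-1})\big).
\end{align*}
We compare the true oracle $p$ with a \emph{decoy} $q$ that does not depend on the objective.

\subsection{Reflecting the decoy}

Let $p$ and $q$ be Gaussian, with means $\mu(x)$ and $\mu_0(x)$ and covariance $\sigma^2I$. Let $\tilde p$ be the Gaussian oracle with the reflected mean $2\mu(x)-\mu_0(x)$. The parallelogram law reads
\begin{align*}
\|y-\mu_0\|^2+\|y-2\mu+\mu_0\|^2=2\|y-\mu\|^2+2\|\mu-\mu_0\|^2.
\end{align*}
Dividing by $-2\sigma^2$ and exponentiating, we see that
\begin{align}\label{eq:key}
p(y|x)^2\le e^{v(x)}\,q(y|x)\,\tilde p(y|x)\qquad\text{for all }x,y
\end{align}
holds, with equality, for
\begin{align}\label{eq:v}
v(x)=\|\mu(x)-\mu_0(x)\|^2/\sigma^2.
\end{align}

\begin{lemma}\label{lm:decoy}
Let three oracles $p,q,\tilde p$ satisfy \eqref{eq:key}. Fix an algorithm, and let $P$ and $Q$ be the laws of $Y^T$ under $p$ and $q$. If $\sum_{t=1}^Tv(x_t(y^{t-1}))\le V$ for all $y^T$ in a set $A$, then
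\begin{align*}
P(A)^2\le e^V\,Q(A).
\end{align*}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:key} over $t$ gives $p(y^T)^2\le e^Vq(y^T)\tilde p(y^T)$ on $A$. By Cauchy--Schwarz,
\begin{align*}
P(A)^2\le e^V\Big(\int_A\sqrt{q\tilde p}\Big)^2\le e^V\int_Aq\int\tilde p=e^VQ(A).
\end{align*}
\end{proof}

\subsection{Choosing a vertex}

Fix $b>0$. Say that $x\in\Reals^n$ is \emph{near} $\xi\in\{-1,+1\}^n$ if $\|x-b\xi\|^2<nb^2/8$.

\begin{lemma}\label{lm:count}
Every $x$ is near at most $(3/2)^n$ vertices $\xi$.
\end{lemma}

\begin{proof}
For each $i$, one of $|x_i/b\pm1|$ is at least $1$. Hence
\begin{align*}
\sum_\xi4^{-\|x/b-\xi\|^2}&=\prod_{i=1}^n\Big(4^{-(x_i/b-1)^2}+4^{-(x_i/b+1)^2}\Big)\\
&\le(5/4)^n.
\end{align*}
Each near vertex contributes more than $4^{-n/8}\ge(5/6)^n$ to the sum, because $(6/5)^4>2$.
\end{proof}

\begin{proposition}\label{prop:cube}
For each $\xi\in\{-1,+1\}^n$, let $P_\xi$ be the law of $Y^T$ under a Gaussian oracle with mean $\mu_\xi(x)$ and covariance $\sigma^2I$. Suppose there is a map $\mu_0$ with $\|\mu_\xi(x)-\mu_0(x)\|\le\Delta$ for all $\xi$ and all $x\in\cX$. Let $A_\xi$ be the event that $X_{T+1}$ is near $\xi$. If $P_\xi(A_\xi)\ge1/2$ for every $\xi$, then
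\begin{align*}
T\ge\frac{(n-5)\,\sigma^2}{4\Delta^2}.
\end{align*}
\end{proposition}

\begin{proof}
Let $Q$ be the law of $Y^T$ under the Gaussian decoy with mean $\mu_0$. Lemma~\ref{lm:count} gives $\sum_\xi Q(A_\xi)\le(3/2)^n$, so some $\xi$ has $Q(A_\xi)\le(3/4)^n$. For this $\xi$, Lemma~\ref{lm:decoy} gives
\begin{align}\label{eq:strong}
P_\xi(A_\xi)^2\le e^{T\Delta^2/\sigma^2}(3/4)^n.
\end{align}
The left side is at least $1/4>(3/4)^5$, and $\log(4/3)\ge1/4$. The claim follows on taking logarithms.
\end{proof}

\section{Lower bounds for arbitrary algorithms}

\subsection{A general bound in terms of capacity}

Suppose that the oracle first computes $U=\psi(f,x)$ and then draws $Y$ from a fixed channel $R(dy|U)$. Let $C^*$ be the supremum of the mutual information $I(U;Y)$ over all random inputs $U$ with values in $\psi(\Fun,\cX)$. We assume $C^*<\infty$, since otherwise the bound is empty.

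\begin{theorem}\label{thm:cap}
Let $f_1,\ldots,f_N\in\Fun$ be such that no $x\in\cX$ satisfies $f_i(x)-f_i^*<\eps^{1/r}$ for two different indices $i$. Then every $T$-step algorithm that achieves \eqref{eq:good} has
\begin{align*}
TC^*\ge(1-\delta)\log N-\log2.
\end{align*}
\end{theorem}

\begin{remark}
The packings in \cite[Thm.~1]{RR} satisfy the hypothesis, by the defining property of the distance used there. This gives the first bound of that theorem, and \eqref{eq:markov} with $\delta=1/3$ gives the second. The statement is essentially the weak converse for channels with feedback \cite{Shannon}, and the use of Jensen's inequality below is the standard variational argument (cf.~\cite{GMS}). Nothing else in the paper depends on it.
\end{remark}

\begin{proof}
Run the algorithm on $f_M$, with $M$ uniform on $\{1,\ldots,N\}$, and put $U_t=\psi(f_M,X_t)$. Let $q_t$ be the law of $Y_t$. Since $I(U_t;Y_t)\le C^*$, we can write $R(dy|u)=\ell_t(u,y)q_t(dy)$ for almost every value $u$ of $U_t$, and $\E\log\ell_t(U_t,Y_t)=I(U_t;Y_t)$.

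Let $Q$ be the law under which $M$ is uniform, $Y_t\sim q_t$, and all these variables are independent. Then $L=\prod_t\ell_t(U_t,Y_t)$ is the density of $(M,Y^T)$ with respect to $Q$. Let $S$ be the indicator of $\err^r(T,f_M)<\eps$. Under $Q$ the output is independent of $M$, so $Q(S=1)\le1/N$ and $\E_Q[N^S]\le2$. By Jensen's inequality,
\begin{align*}
(1-\delta)\log N-TC^*&\le\E\log(N^S/L)\le\log\E[N^S/L]\\
&\le\log\E_Q[N^S]\le\log2.\qedhere
\end{align*}
\end{proof}

\subsection{Gaussian oracles}
\label{ssec:gauss}

We now prove the main results. In each proof we describe the means for the FOG oracle. For the SOG oracle, delete the first coordinate of each mean.

\begin{theorem}\label{thm:lip}
Let $\Fun=\Fun_\Lip$, $r\ge1$, $0<\eps\le(s_\cX\sqrt{n/8})^r$ and $\delta\in(0,1/2]$. Then
\begin{align*}
K^{(r)}(\eps,\delta)\ge\begin{cases}
\dfrac{(n-5)\,ns_\cX^2}{32\,(ns_\cX^2+1)}\cdot\dfrac{\sigma^2}{\eps^{2/r}}&\text{(FOG)}\\[3mm]
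\dfrac{(n-5)\,ns_\cX^2}{32}\cdot\dfrac{\sigma^2}{\eps^{2/r}}&\text{(SOG).}
\end{cases}
\end{align*}
\end{theorem}

\begin{proof}
Put $b=s_\cX$ and $a=\eps^{1/r}/(b\sqrt{n/8})\le1$, and let
\begin{align*}
f_\xi(x)=a\|x-b\xi\|,\qquad\mu_0(x)=(a\|x\|,\,0).
\end{align*}
Then $f_\xi\in\Fun_\Lip$ and $f_\xi^*=0$. Moreover, $f_\xi(x)^r<\eps$ exactly when $x$ is near $\xi$, so \eqref{eq:good} gives $P_\xi(A_\xi)\ge1/2$. The value $f_\xi(x)$ differs from $a\|x\|$ by at most $ab\sqrt n$, and every subgradient has norm at most $a$. Apply Proposition~\ref{prop:cube} with $\Delta^2=a^2(nb^2+1)$ for FOG and $\Delta^2=a^2$ for SOG, where $a^2=8\eps^{2/r}/(ns_\cX^2)$.
\end{proof}

\begin{theorem}\label{thm:sc}
Let $\Fun=\Fun_\SC$, $r\ge1$, $0<\eps\le(ns_\cX^2/16)^r$ and $\delta\in(0,1/2]$. Then
\begin{align*}
K^{(r)}(\eps,\delta)\ge\begin{cases}
\dfrac{n-5}{64\,(D_\cX^2+1)}\cdot\dfrac{\sigma^2}{\eps^{1/r}}&\text{(FOG)}\\[3mm]
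\dfrac{n-5}{64}\cdot\dfrac{\sigma^2}{\eps^{1/r}}&\text{(SOG).}
\end{cases}
\end{align*}
\end{theorem}

\begin{proof}
Define $b>0$ by $nb^2=16\eps^{1/r}$, so that $b\le s_\cX$, and let
\begin{align*}
f_\xi(x)=\tfrac12\|x-b\xi\|^2,\qquad\mu_0(x)=\big(\tfrac12\|x\|^2+\tfrac12nb^2,\,x\big).
\end{align*}
Then $f_\xi\in\Fun_\SC$ and $f_\xi^*=0$, and again $f_\xi(x)^r<\eps$ exactly when $x$ is near $\xi$. We have $\mu_\xi(x)-\mu_0(x)=-b(\xi^\tr x,\,\xi)$, and $\|x\|\le D_\cX$ because $0\in\cX$. Apply Proposition~\ref{prop:cube} with $\Delta^2=nb^2(D_\cX^2+1)$ for FOG and $\Delta^2=nb^2$ for SOG.
\end{proof}

\begin{remark}
By \eqref{eq:strong}, both theorems hold for every $\delta\in(0,1)$ if $n-5$ is replaced by $n-8\log\frac1{1-\delta}$. Thus bounds of the same order apply to algorithms that succeed only with probability $e^{-n/16}$. Bounds on the mean-error complexity follow from $K^{(r)}(\eps)\ge K^{(r)}(2\eps,1/2)$.
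\end{remark}

\section{Lower bounds for anytime algorithms}

For the objectives in this section, the oracle returns almost pure noise near the minimizer. This is the ``law of diminishing returns'' of \cite{RR}, and following that paper we take pure noise as the decoy. In \cite{RR}, each rate is then extracted from a sequence of packings and a lemma on recurrences. With Lemma~\ref{lm:decoy}, it is enough to show that a series diverges.

\begin{theorem}\label{thm:any}
Let $\Theta\subseteq\cX$ be infinite, let $B>0$, and let $0<\alpha\le\beta$. Suppose that, for one decoy $q$, each oracle $p_\theta$, $\theta\in\Theta$, satisfies \eqref{eq:key} with some $\tilde p_\theta$ and with $v_\theta(x)=B\|x-\theta\|^\alpha$. For an infinite-step algorithm, put $d_t=\sup_\theta\E_\theta\|X_t-\theta\|^\beta$. Then
\begin{align*}
\sum_{t\ge1}d_t^{\alpha/\beta}=\infty.
\end{align*}
In particular, $d_t=O(t^{-\gamma})$ implies $\gamma\le\beta/\alpha$.
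\end{theorem}

\begin{proof}
Suppose that the series converges, and fix $V>4B\sum_td_t^{\alpha/\beta}$. By Jensen's inequality, $\E_\theta\sum_tv_\theta(X_t)\le V/4$ for all $\theta$. Choose $N>4e^V$ points of $\Theta$, and $\rho>0$ such that the open balls of radius $\rho$ around them are disjoint. Since $d_t\to0$, there is a $T$ with $d_{T+1}\le\rho^\beta/4$. For each chosen point $\theta$, Markov's inequality shows that
\begin{align*}
A_\theta=\Big\{\|X_{T+1}-\theta\|<\rho,\ \sum_{t=1}^Tv_\theta(X_t)\le V\Big\}
\end{align*}
has $P_\theta(A_\theta)\ge1/2$. By Lemma~\ref{lm:decoy}, $Q(A_\theta)\ge e^{-V}/4>1/N$. This is impossible for $N$ disjoint events.
\end{proof}

\subsection{Strongly convex functions and polynomials}

\begin{corollary}\label{cor:sc}
Let $\cX=B^n_\infty$ and $L\ge1$, and let $\Fun$ consist of the $1$-strongly convex functions with $L$-Lipschitz gradient. With the FOG oracle, $\gamma^{(1)}\le1$.
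\end{corollary}

\begin{proof}
Take $f_\theta(x)=\frac12\|x-\theta\|^2$ for $\theta\in\cX$, and $\mu_0=0$. Since $\|x-\theta\|^2\le4n$, the function in \eqref{eq:v} satisfies
\begin{align*}
\sigma^2v(x)=\tfrac14\|x-\theta\|^4+\|x-\theta\|^2\le(n+1)\|x-\theta\|^2.
\end{align*}
Apply Theorem~\ref{thm:any} with $\alpha=\beta=2$, noting that $d_{t+1}\le2\eps^{(1)}_t$.
\end{proof}

\begin{corollary}\label{cor:poly}
Let $\cX=[-1,1]$, let $m\ge2$ be even, and let $\Fun=\{(x-\theta)^m:\theta\in\cX\}$. With the FOG oracle, $\gamma^{(2)}\le m/(m-1)$.
\end{corollary}

\begin{proof}
With $\mu_0=0$ we have
\begin{align*}
\sigma^2v(x)&=|x-\theta|^{2m}+m^2|x-\theta|^{2m-2}\\
&\le(4+m^2)|x-\theta|^{2m-2}.
\end{align*}
Apply Theorem~\ref{thm:any} with $\alpha=2m-2$ and $\beta=2m$, noting that $d_{t+1}=\eps^{(2)}_t$.
\end{proof}

\subsection{Active learning}

In the problem of Castro and Nowak \cite{CN}, as formulated in \cite{RR}, a query $x\in[0,1]$ returns a binary label that equals $1$ with probability $\eta(x)$. For an unknown threshold $\theta$, we have $\eta(x)<1/2$ exactly when $x<\theta$. For given $0<c<C<1/2$ and $\kappa\ge1$, it is assumed that
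\begin{align*}
c|x-\theta|^{\kappa-1}\le|\eta(x)-1/2|\le C|x-\theta|^{\kappa-1},
\end{align*}
the lower bound being required only near $\theta$. The excess risk of $X_t$ is the integral of $|2\eta-1|$ over the interval between $X_t$ and $\theta$. Let $r_t$ be the supremum of its expectation over all admissible $\eta$.

\begin{corollary}\label{cor:active}
If $\kappa\in(1,2]$ and $r_t=O(t^{-\gamma})$, then $\gamma\le\kappa/(2\kappa-2)$. If $\kappa=1$, then
\begin{align*}
r_t\ge\frac c{10}\,e^{-4c^2t}\ge\frac c{10}\,2^{-6C^2t}.
\end{align*}
\end{corollary}

\begin{proof}
Take $\eta_\theta(x)=\frac12\pm c|x-\theta|^{\kappa-1}$, with the plus sign for $x\ge\theta$ and with $0^0=1$. The excess risk is then $(2c/\kappa)|X_t-\theta|^\kappa$. Let the decoy be a fair coin, and put
\begin{align*}
v_\theta(x)=(2\eta_\theta(x)-1)^2=4c^2|x-\theta|^{2\kappa-2}.
\end{align*}
Since $2\sum_yp_\theta(y|x)^2=1+v_\theta(x)$, the formula $\tilde p_\theta=2p_\theta^2/(1+v_\theta)$ defines an oracle, and \eqref{eq:key} follows from $1+v\le e^v$. For $\kappa\in(1,2]$, apply Theorem~\ref{thm:any} with $\alpha=2\kappa-2$ and $\beta=\kappa$, noting that $d_t\le\kappa r_t/(2c)$.

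For $\kappa=1$, let $N=\lfloor4e^{4c^2t}\rfloor+1\le5e^{4c^2t}$. The events $A_j=\{|X_t-j/N|<1/(2N)\}$, $1\le j\le N$, are disjoint, so one of them has $Q(A_j)\le1/N$. For $\theta=j/N$, Lemma~\ref{lm:decoy} gives $P_\theta(A_j)^2\le e^{4c^2t}/N<1/4$. Outside $A_j$ the excess risk is at least $c/N$, so $r_t\ge c/(2N)$. The last inequality in the statement follows from $c<C$ and $4<6\log2$.
\end{proof}

\section{Concluding remarks}

The Gaussian and anytime bounds all rest on one comparison. Against a decoy, the algorithm cannot be likely to approach every candidate minimizer. By Lemma~\ref{lm:decoy}, switching to the true oracle changes this only when the total signal $\sum_tv(X_t)$ is large. In high dimension that total must be of order $n$, and for a convergent anytime algorithm its worst-case expectation must grow without bound.

The noise enters only through \eqref{eq:key}. Taking $\tilde p$ proportional to $p^2/q$ shows that this inequality is available whenever $\int p^2/q\,dy$ is finite, so the argument extends to other noise models with this property. When only the capacity of the oracle is known, one has to use Theorem~\ref{thm:cap} instead.

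\end{document}
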